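\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}{Hypothesis}
\renewcommand{\thehypo}{\Alph{hypo}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[A short construction of the non-self-adjoint SSF]{A short construction of the spectral shift function for non-self-adjoint perturbations}
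\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruneau, Frantz and Nicoleau recently constructed a spectral shift function (SSF) for non-self-adjoint perturbations whose resolvent grows at most polynomially near a real interval. We give a short, self-contained proof of their existence theorem, including the formula for the derivative of the SSF. It rests on one identity for integrals along horizontal lines, and needs neither a spectral decomposition nor a previously constructed functional calculus. The extension to relatively trace-class perturbations then follows from a partial fraction expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For self-adjoint operators $H_0$ and $H$ with trace-class difference, the spectral shift function (SSF) of Lifshits and Kre\u{\i}n \cite{Li52,Kr53} is the integrable function $\xi$ such that
\begin{equation}\label{eq:krein}
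\Tr\big(f(H)-f(H_0)\big)=\int_\R \xi(\lambda)f'(\lambda)\dd\lambda
\end{equation}
for all test functions $f$. A change of spectral variable carries this formula over to pairs for which only a difference of resolvent powers is of trace class; see \cite[Chapter 8]{Ya92} and \cite{Ya04}. For contractions and dissipative operators we refer to \cite{MNP} and the works cited there.

Bruneau, Frantz and Nicoleau \cite{BFN} allow $H$ to have eigenvalues on both sides of the real axis. Their main theorem \cite[Theorem 2.2]{BFN} says that the left-hand side of \eqref{eq:krein} is a distribution, equal to the jump of the trace of the resolvent difference across the real axis. To prove it, they split off the non-real eigenvalues with Riesz projections, apply Davies's calculus \cite{Da95} to what remains, and check that the part removed contributes nothing. They then estimate the Helffer--Sj\"ostrand integral in trace norm, and obtain the jump formula from Stokes's theorem and dominated convergence. Their extension to resolvent powers \cite[Theorem 2.3]{BFN} also uses the spectral mapping theorem and a theorem on the spectrum of a sum of commuting operators.

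We replace these steps by calculus in one real variable. Let $F$ be holomorphic off the real axis and let $g$ be a test function on the plane. The integral $F_g(y)$ of $gF$ along the horizontal line of height $y$ satisfies
\[
F_g'=-2i\,F_{\db g}.
\]
Thus differentiation in $y$ does not worsen the growth of $F_g$ as $y\to0$, whereas integration improves it. If $F$ grows polynomially, $F_g$ must therefore be bounded. This one observation shows that the jump of $F$ exists, that it is a distribution, and that it equals the Helffer--Sj\"ostrand integral for \emph{every} smooth extension of the test function. For the resolvent it gives the operator $f(H)$. For the resolvent difference, viewed in the trace class, it gives the main theorem.

The ingredients have a history. The existence of boundary values under polynomial growth is classical, see \cite[Theorem 3.1.11]{Ho} and, for vector-valued functions, \cite{It68}. Trading normal derivatives for tangential ones is the usual device of partial hypoellipticity, cf.\ \cite[Section 4.4]{Ho}. The integral formula for $f(H)$ is due to Dyn'kin \cite{Dy72} and to Helffer and Sj\"ostrand \cite{HS89}. Its reading as an operator-valued distribution, under local growth conditions and with composition rules, appears in \cite{AS,ASS}. The jump formula is familiar in the self-adjoint case, see for instance \cite{DZ}. From \cite{BFN} we keep the use of the resolvent identity and the substitution $Z=(z+c)^{-m}$ in the double integral. The contribution of this note is the shorter route; no result of the works above is used in the proofs. We do not revisit the multiplicativity of $f\mapsto f(H)$, which the two theorems do not need, or the applications to Schr\"odinger operators.

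\medskip\noindent
\emph{Notation.} We write $z=x+iy$ and $\db=\frac12(\partial_x+i\partial_y)$. For $U$ open in $\R$ or in $\C$, $\D(U)$ is the space of smooth functions with compact support in $U$. The bounded operators and the trace-class operators on a complex separable Hilbert space $\Hi$ form the Banach spaces $\B$ and $\Lone$. A closed operator $A$ has spectrum $\spec(A)$, resolvent set $\rho(A)$ and resolvent $\Res_A(z)=(A-z)^{-1}$.

\section{Assumptions and main results}

\subsection{Abstract setting}
Throughout, $H_0$ is self-adjoint on $\Hi$, $V\in\B$, $H=H_0+V$, and $I\subset\R$ is an open interval. For $f\in\D(I)$, the operators $f(H)$ and $f(H_0)$ are defined as in \cite{BFN}, by the formula \eqref{eq:HS} below.

\subsection{Assumptions}

\begin{hypo}\label{hyp:A}
Each point of $I$ has a complex neighbourhood $U$ such that $U\setminus\R\subset\rho(H)$ and, for some constants $C$ and $N$,
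\[
\|\Res_H(z)\|\le C|y|^{-N},\qquad z\in U\setminus\R .
\]
\end{hypo}

The second assumption concerns relatively trace-class perturbations only. Given an integer $m\ge1$ and $c\in\R$, put
\[
\Sigma=\{z\ne-c:\ |\arg(z+c)|<\pi/m\},\qquad \varphi(z)=(z+c)^{-m}.
\]

\begin{hypo}\label{hyp:B}
The spectra of $H$ and $H_0$ lie in $\Sigma$, and the operators $X=(H+c)^{-m}$ and $X_0=(H_0+c)^{-m}$ satisfy $X-X_0\in\Lone$.
\end{hypo}

\begin{remark}
These assumptions compare with those of \cite{BFN} as follows.
\begin{itemize}
\item Hypothesis 2 of \cite{BFN} is the bound $\|\Res_H(z)\|\le c_I|y|^{-1}(\langle x\rangle/|y|)^{n_I}$ for $x\in I$ and $0<|y|<a_I$. It implies Hypothesis~\ref{hyp:A}. The operator $H_0$ satisfies Hypothesis~\ref{hyp:A} with $N=1$.
\item We need neither the relative compactness of $V$ nor Hypothesis 1 of \cite{BFN}, which bounds the number of non-real eigenvalues. Hypothesis 3 of \cite{BFN} with $m=-1$ means $V\in\Lone$.
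\item If $H_0$ is bounded below, as in \cite{BFN}, both spectra lie in $\Sigma$ for all large $c$, because $\spec(H)$ is within distance $\|V\|$ of $\spec(H_0)$. So Hypothesis~\ref{hyp:B} covers the trace-class pair with $c\gg1$ of \cite[Theorem 2.3]{BFN}. As in \cite[Section 5]{BFN}, the trace condition is imposed at this same $c$. Section~\ref{sec:example} shows that it is not enough to impose it at an arbitrary real point.
\end{itemize}
\end{remark}

\subsection{Main results}
The first statement contains \cite[Theorem 2.2]{BFN}.

\begin{theorem}[Trace-class perturbations]\label{thm:main}
Let $V\in\Lone$ and let Hypothesis~\ref{hyp:A} hold on $I$. Then $f(H)-f(H_0)\in\Lone$ for all $f\in\D(I)$, and there is $\xi=\xi(\cdot\,;H,H_0)\in\D'(I)$, unique up to an additive constant, such that
\begin{equation}\label{eq:defxi}
\langle\xi',f\rangle=\Tr\big(f(H)-f(H_0)\big),\qquad f\in\D(I).
\end{equation}
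With $\sigma(z)=\Tr(\Res_H(z)-\Res_{H_0}(z))$, one has
\begin{equation}\label{eq:jumpxi}
\xi'=\frac1{2\pi i}\lim_{\varepsilon\to0^+}\big(\sigma(\cdot+i\varepsilon)-\sigma(\cdot-i\varepsilon)\big)\quad\text{in }\D'(I).
\end{equation}
\end{theorem}

The second corresponds to \cite[Theorem 2.3]{BFN}. The condition $I\subset(-c,\infty)$ is removed in Remark~\ref{rem:left}.

\begin{theorem}[Resolvent powers]\label{thm:rel}
Let Hypothesis~\ref{hyp:B} hold, and let Hypothesis~\ref{hyp:A} hold on $I\subset(-c,\infty)$. Then Theorem~\ref{thm:main} applies to the pair $(X,X_0)$ on $\varphi(I)$. Moreover $f(H)-f(H_0)\in\Lone$ for all $f\in\D(I)$, and the distribution $\eta=\xi(\cdot\,;X,X_0)\circ\varphi$ satisfies
\begin{equation}\label{eq:eta}
\Tr\big(f(H)-f(H_0)\big)=\langle\eta,f'\rangle .
\end{equation}
In particular, up to an additive constant, $\eta$ does not depend on $(c,m)$.
\end{theorem}

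The conventions \eqref{eq:krein} and \eqref{eq:defxi} differ by a sign, and both occur in \cite{BFN}. Formula \eqref{eq:eta} says that $\eta$ is the SSF of $(H,H_0)$ in the convention \eqref{eq:krein}, as asserted in \cite[Proposition 5.1]{BFN}. In the convention \eqref{eq:defxi}, the SSF is $-\eta$.

\section{Functional calculus}

\subsection{The jump across the real axis}

\begin{definition}
Let $\Omega\subset\C$ be open and let $E$ be a Banach space. A holomorphic function $F:\Omega\setminus\R\to E$ is \emph{tempered on $\Omega$} if, for each compact $K\subset\Omega$, there are $C>0$ and an integer $N\ge0$ such that $\|F(z)\|\le C|y|^{-N}$ on $K\setminus\R$.
\end{definition}

\begin{lemma}\label{lem:jump}
Let $F$ be tempered on $\Omega$. For $f\in\D(\Omega\cap\R)$, the limit
\begin{equation}\label{eq:jump}
[F](f):=\frac1{2\pi i}\lim_{\varepsilon\to0^+}\int_\R f(x)\big(F(x+i\varepsilon)-F(x-i\varepsilon)\big)\dd x
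\end{equation}
exists in $E$ and depends continuously on $f$. For every $g\in\D(\Omega)$ with $g|_\R=f$,
\begin{equation}\label{eq:iterated}
[F](f)=\frac1\pi\int_\R\Big(\int_\R \db g(z)\,F(z)\dd x\Big)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in\D(\Omega)$ and $y\neq0$, put
\[
F_g(y)=\int_\R g(x+iy)F(x+iy)\dd x .
\]
This function is smooth for $y\ne0$ and vanishes for large $|y|$. Since $\partial_y=i\partial_x-2i\db$, $\db F=0$, and an $x$-derivative integrates to zero,
\begin{equation}\label{eq:key}
F_g'=-2i\,F_{\db g}.
\end{equation}
Let $\supp g$ lie in a compact set $K\subset\Omega$, and let $N$ be the exponent attached to $K$. Integrating \eqref{eq:key} $N+1$ times from $+\infty$ gives
\[
F_g(y)=\frac{(2i)^{N+1}}{N!}\int_y^\infty (t-y)^N F_{\db^{N+1}g}(t)\dd t,\qquad y>0 .
\]
The factor $(t-y)^N\le t^N$ cancels the growth $t^{-N}$ of $F$. For $y<0$ we integrate from $-\infty$ instead. Hence
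\begin{equation}\label{eq:bound}
\sup_{y\ne0}\|F_g(y)\|\le C_K\|g\|_{C^{N+1}} .
\end{equation}
By \eqref{eq:bound} applied to $\db g$, the derivative $F_g'$ is bounded too. So the limits $F_g(0^\pm)$ exist, and
\begin{equation}\label{eq:ftc}
F_g(0^+)-F_g(0^-)=-\int_\R F_g'(y)\dd y=2i\int_\R F_{\db g}(y)\dd y .
\end{equation}

If $g$ vanishes on $\R$, then $g=yh$ with $h\in\D(\Omega)$, and $F_g(y)=yF_h(y)\to0$ by \eqref{eq:bound}. Thus $F_g(0^\pm)$ depends only on $f=g|_\R$. To compute it, take $g=f(x)\tau(y)$, where $\tau\in\D(\R)$ has small support and equals $1$ near $0$. This shows that the limit \eqref{eq:jump} exists and equals $(F_g(0^+)-F_g(0^-))/2\pi i$, so that \eqref{eq:ftc} is \eqref{eq:iterated}. The same $\tau$ serves for all $f$ supported in a given compact set, so \eqref{eq:bound} gives the continuity.
\end{proof}

It is clear from \eqref{eq:jump} that $[F]$ is linear in $F$, and that $[F]=0$ if $F$ is holomorphic on all of $\Omega$.

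\subsection{The Helffer--Sj\"ostrand formula}
Let Hypothesis~\ref{hyp:A} hold on $I$. Then the set
\[
\Omega_H=I\cup\{z\in\rho(H):\ x\in I\}
\]
is open, and $\Res_H$ is tempered on it. For $f\in\D(I)$, the definition in \cite{BFN} is
\begin{equation}\label{eq:HS}
f(H)=\frac1\pi\int_\C\db\tilde f(z)\,\Res_H(z)\dd x\dd y,
\qquad
\tilde f(z)=\chi(z)\sum_{k=0}^M f^{(k)}(x)\frac{(iy)^k}{k!}.
\end{equation}
Here $\chi$ is a smooth cut-off, equal to $1$ near the real axis and such that $\tilde f\in\D(\Omega_H)$. Since $\db\tilde f=O(|y|^M)$, the integral converges absolutely for large $M$. Whenever it does, Fubini's theorem and \eqref{eq:iterated} give
\begin{equation}\label{eq:stone}
f(H)=[\Res_H](f).
\end{equation}
In particular, $f(H)$ does not depend on $\chi$ or $M$, and it vanishes if $\supp f\subset\rho(H)$. The same applies to $H_0$.

\subsection{Change of spectral variable}
This subsection is needed only for Theorem~\ref{thm:rel}.

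\begin{prop}\label{prop:change}
Suppose that $\spec(H)\subset\Sigma$ and that Hypothesis~\ref{hyp:A} holds on $I\subset(-c,\infty)$. Then $X=(H+c)^{-m}$ satisfies Hypothesis~\ref{hyp:A} on $\varphi(I)$, and $h(X)=(h\circ\varphi)(H)$ for all $h\in\D(\varphi(I))$.
\end{prop}

\begin{proof}
Let $z\in\Sigma\cap\rho(H)$ and $T=(z+c)(H+c)^{-1}$. For $\omega^m=1$, put $z_\omega=\omega(z+c)-c$. The sector $\Sigma$ has opening $2\pi/m$, so $z_\omega\notin\Sigma$ if $\omega\ne1$. Hence every $z_\omega$ lies in $\rho(H)$, and $1-\omega T=(H-z_\omega)(H+c)^{-1}$ has the inverse $1+\omega(z+c)\Res_H(z_\omega)$. It follows that $1-X/\varphi(z)=1-T^m=\prod_\omega(1-\omega T)$ is invertible, and partial fractions give
\[
m(1-T^m)^{-1}=\sum_{\omega^m=1}(1-\omega T)^{-1}.
\]
Dividing by $z+c$ and using $\varphi'(z)=-m\varphi(z)/(z+c)$, we obtain
\begin{equation}\label{eq:pf}
\varphi'(z)\,\Res_X(\varphi(z))=\Res_H(z)+B(z),
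\qquad
B(z)=\frac m{z+c}+\sum_{\omega^m=1,\ \omega\ne1}\omega\,\Res_H(z_\omega).
\end{equation}
The function $B$ is holomorphic on all of $\Sigma$.

Now $\varphi$ maps $\Sigma$ biholomorphically onto $\C\setminus(-\infty,0]$. On compact subsets of $\Sigma$, $|\im\varphi(z)|$ is comparable to $|y|$, because $\sin m\theta/\sin\theta$ is continuous and positive for $|\theta|<\pi/m$. So \eqref{eq:pf} transfers Hypothesis~\ref{hyp:A} from $H$ to $X$.

Choose $\tilde h$ as in \eqref{eq:HS}, supported in $\varphi(\Sigma\cap\Omega_H)$, and put $g=\tilde h\circ\varphi\in\D(\Sigma\cap\Omega_H)$. Then $\db g=\overline{\varphi'}\,(\db\tilde h)\circ\varphi$, and the Jacobian of $\varphi$ is $|\varphi'|^2$. The substitution $Z=\varphi(z)$ in the absolutely convergent integral defining $h(X)$ therefore yields
\[
h(X)=\frac1\pi\int_\C\db g(z)\,\big(\Res_H(z)+B(z)\big)\dd x\dd y=[\Res_H+B](h\circ\varphi)=(h\circ\varphi)(H),
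\]
by \eqref{eq:pf}, \eqref{eq:iterated} and \eqref{eq:stone}.
\end{proof}

\section{The SSF for trace-class perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\Omega_H\setminus\R$, the function
\[
F=\Res_H-\Res_{H_0}=-\Res_HV\Res_{H_0}
\]
is holomorphic with values in $\Lone$, and $\|F(z)\|_{\Lone}\le\|V\|_{\Lone}\|\Res_H(z)\|\,|y|^{-1}$. So Lemma~\ref{lem:jump} applies with $E=\Lone$. The limit $[F](f)$ exists in trace norm, and $[F]:\D(I)\to\Lone$ is continuous. By \eqref{eq:stone}, the same limit taken in operator norm is $f(H)-f(H_0)$. Hence
\[
f(H)-f(H_0)=[F](f)\in\Lone .
\]
The trace is continuous on $\Lone$, so $f\mapsto\Tr(f(H)-f(H_0))$ is a distribution on $I$, and it equals $[\Tr F]=[\sigma]$. A distribution on an interval has a primitive $\xi$, unique up to a constant. This gives \eqref{eq:defxi}, and $\xi'=[\sigma]$ is \eqref{eq:jumpxi}.
\end{proof}

\section{The SSF for relatively trace-class perturbations}

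\begin{proof}[Proof of Theorem~\ref{thm:rel}]
The operator $X_0$ is self-adjoint, $X-X_0\in\Lone$, and $X$ satisfies Hypothesis~\ref{hyp:A} on $\varphi(I)$ by Proposition~\ref{prop:change}. So Theorem~\ref{thm:main} provides $\xi_X=\xi(\cdot\,;X,X_0)$. Write $f\in\D(I)$ as $h\circ\varphi$, with $h\in\D(\varphi(I))$. Proposition~\ref{prop:change}, applied to $H$ and to $H_0$, gives
\[
f(H)-f(H_0)=h(X)-h(X_0)\in\Lone .
\]
By the definition of the pull-back of a distribution, and since $\varphi'<0$ on $I$,
\[
\langle\xi_X\circ\varphi,f'\rangle
=\big\langle\xi_X,(f'/|\varphi'|)\circ\varphi^{-1}\big\rangle
=-\langle\xi_X,h'\rangle
=\Tr\big(h(X)-h(X_0)\big).
\]
This is \eqref{eq:eta}. Its left-hand side determines $\eta'$ and does not involve $(c,m)$.
\end{proof}

\begin{remark}\label{rem:left}
For some $\delta>0$, the half-line $(-\infty,-c+\delta)$ lies in $\rho(H)\cap\rho(H_0)$, so $f(H)=f(H_0)=0$ for $f$ supported there. If $-c\in I$, apply Theorem~\ref{thm:rel} on $I\cap(-c,\infty)$. Then $\eta$ is constant just to the right of $-c$, and we continue it to the left by that constant. By a partition of unity, the conclusions hold on all of $I$. If $I\subset(-\infty,-c)$, any constant $\eta$ will do.
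\end{remark}

\section{A simple example}\label{sec:example}

The restriction on $c$ in Hypothesis~\ref{hyp:B} cannot simply be dropped, even for self-adjoint operators. On $\Hi=\bigoplus_{n\ge1}\C^2$, take
\[
H_0=\bigoplus_{n\ge1}\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\qquad
H=\bigoplus_{n\ge1}\begin{pmatrix}\cos\frac1n&\sin\frac1n\\[2pt] \sin\frac1n&-\cos\frac1n\end{pmatrix}.
\]
The $n$-th block of $V=H-H_0$ has norm $2\sin\frac1{2n}$, so $V$ is compact but not of trace class. Hypothesis~\ref{hyp:A} holds on $\R$. Since $H^2=H_0^2=1$, we have $X-X_0=0$ for $m=2$ and $c=0$. Nevertheless,
\[
f(H)-f(H_0)=\tfrac12\big(f(1)-f(-1)\big)V
\]
is not of trace class when $f(1)\ne f(-1)$. The cause is the term $\omega=-1$ in \eqref{eq:pf}, which is now singular at $z=1$. Roots of unity cause the same difficulty in the self-adjoint theory of \cite{Ya04}.

\end{document}
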